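\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\td}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\nb}{\overline{n}}
\newcommand{\pb}{\overline{p}}
\newcommand{\nar}{\mathrm{nar}}
\newcommand{\br}{\mathrm{br}}
\DeclareMathOperator*{\Avg}{Avg}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\begin{document}

\title[Geodesic cycles of large codimension]{The optimal exponent for the restriction of automorphic forms to geodesic cycles of large codimension}
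\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"ollers and {\O}rsted bounded the exponentially weighted mean square of the coefficients of an automorphic form on a hyperbolic $n$-manifold along a compact geodesic cycle of dimension $m$ by $T^{(2n-m-3)/2}$. For forms in $L^4$, in particular for cusp forms and on compact manifolds, we lower this exponent in every codimension at least two. For $n\geq2m+2$ we obtain $T^{(2n-m-4)/2+\varepsilon}$, and we show that this exponent is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

The periods of a fixed automorphic form against the eigenfunctions of a geodesic cycle decay exponentially. The exponential factor has a local origin, whereas the polynomial factor that accompanies it depends on the global geometry. In this paper we determine the worst possible polynomial factor when the codimension of the cycle is large. Three ingredients enter:
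\begin{enumerate}[(1)]
\item (Representation theory) Analytic continuation of spherical vectors,
\item (Dynamics) Small scale distribution of translates of the cycle in the frame bundle,
\item (Harmonic analysis) Wave packets and induction on scales.
\end{enumerate}
The main new result behind our estimates belongs to (2).

\subsection{Periods over geodesic cycles}

Let $Y=\Gamma\backslash\HH^n$ be a complete connected hyperbolic manifold, and let $Y'=\Gamma'\backslash\HH^m\subseteq Y$ be a compact totally geodesic submanifold, $0<m<n$. Fix an automorphic form $\phi$ on $Y$, that is, a square integrable eigenfunction of the Laplacian. Let $(\phi_j)_j$ be an orthonormal basis of eigenfunctions on $Y'$ with eigenvalues $\lambda_j\geq0$, and put
\[ c_j=\int_{Y'}\phi\cdot\overline{\phi_j},\qquad b_j=|c_j|^2e^{\pi\sqrt{\lambda_j}}. \]
The main theorem of M\"ollers--{\O}rsted \cite[Theorem A]{MO} is the estimate
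\begin{equation}\label{eq:MO}
 \sum_{\lambda_j\leq T}b_j\ll T^{\frac{2n-m-3}{2}}.
\end{equation}

\subsection{Estimates of periods}

We assume throughout that $1\leq m\leq n-2$, and we define
\[ s_m=\max\Big\{1,\ n-2m,\ \frac{2(n-m)}{n-1}\Big\},\qquad \delta=\frac{2(n-m-1)}{\max\{4,\ s_1+s_m\}}>0. \]
Here $s_1=\max\{2,n-2\}$ is the value of $s_m$ at $m=1$.

\begin{thmalph}\label{thm:A}
Suppose that $\phi\in L^4(Y)$. Then for every $\varepsilon>0$ and all $T\geq1$:
\[ \sum_{\lambda_j\leq T}b_j\ll_\varepsilon T^{\frac{2n-m-3-\delta}{2}+\varepsilon}. \]
In particular, if $n\geq2m+2$ then $\delta=1$ and
\begin{equation}\label{eq:sharp}
 \sum_{\lambda_j\leq T}b_j\ll_\varepsilon T^{\frac{2n-m-4}{2}+\varepsilon}.
\end{equation}
\end{thmalph}

The hypothesis holds whenever $\phi$ is bounded. It is therefore automatic if $Y$ is compact, if $Y$ has positive injectivity radius, or if $\phi$ is a cusp form on a manifold of finite volume. The estimate \eqref{eq:sharp} covers closed geodesics in every dimension $n\geq4$. Outside the range $n\geq2m+2$ we have $\delta=\frac12$ for $(n,m)=(3,1),(4,2)$, and $\delta\geq2(n-m-1)/n$ in all other cases.

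The exponent in \eqref{eq:sharp} cannot be lowered. We say that a totally geodesic hypersurface $Z$ \emph{meets $Y'$ orthogonally} if, along some component of $Z\cap Y'$, the normal vectors of $Z$ are tangent to $Y'$.

\begin{thmalph}\label{thm:B}
Let $Y$ be compact, and let $Z\subseteq Y$ be a connected compact totally geodesic hypersurface which meets $Y'$ orthogonally. If $\phi$ is not constant and $\int_Z\phi\neq0$, then
\[ \limsup_{T\to\infty}\ T^{-\frac{2n-m-4}{2}}\sum_{\lambda_j\leq T}b_j>0. \]
Such $Y,Y',Z,\phi$ exist for all $1\leq m\leq n-2$.
\end{thmalph}

In \cite{MO} the numbers $b_j$ are compared with $\lambda_j^{(n-m-2)/2}$. A Lindel\"of type bound of this size would, by Weyl's law, give the exponent $(n-2)/2$. Theorem~\ref{thm:B} shows that such a bound fails, even on average, in every codimension $n-m\geq3$.

\subsection{Relation to other results}

The proof of \eqref{eq:MO} uses the Hermitian form technique of Bernstein--Reznikov \cite{BR04}. M\"ollers--Su \cite{MS} extended the estimate to all locally symmetric spaces of rank one and made it uniform in $\phi$, with the same exponent of $T$. Su \cite{Su} treated the opposite regime, in which $\phi_j$ is fixed and $\phi$ varies. We know of no earlier improvement of the exponent in \eqref{eq:MO}.

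For surfaces, Reznikov \cite{Rez08} and Venkatesh \cite{Ven10} obtained power savings for individual periods. They embed a period into a short positive average and control that average by a spectral identity or by equidistribution. Our first step is of this kind, the short average being taken over spherical harmonics in the normal directions. We carry it out by analytic continuation, a method due to Sarnak \cite{Sar94}, Bernstein--Reznikov \cite{BR99} and Kr\"otz--Stanton \cite{KS04}. The horospherical form of the continuation comes from Kr\"otz--Opdam \cite{KO08}.

The second step borrows the division into broad and narrow parts from Bourgain--Guth \cite{BG11}, and the combination of local orthogonality with Lorentz rescaling from work on the light cone such as Guth--Wang--Zhang \cite{GWZ20}. Our use of commutators is a quantitative Mautner phenomenon, related to the proofs of decay of matrix coefficients in \cite{HT92}. Non-concentration transversal to the orbits of a subgroup is also central in Lindenstrauss--Mohammadi \cite{LM23}.

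\subsection{Strategy of proof}

The form $\phi$ extends holomorphically to a domain in the complexified hyperboloid. For $\Lambda,L\geq1$ let $I(\Lambda,L)$ be the mean of $|\phi|^2$ over the points
\[ L^{-1}z+i\sqrt{1-L^{-2}}\,\eta, \]
where $z\in\HH^n$ has distance $\log\Lambda$ from $\HH^m$ and $\eta$ is a unit tangent vector of $\HH^m$ at the foot point of $z$ (see \eqref{eq:I}). Put $\gamma=\max\{1,\frac12(s_1+s_m)-1\}$, so that $\delta=(n-m-1)/(1+\gamma)$.

\begin{thmalph}\label{thm:C}
\begin{enumerate}[(1)]
\item For large $L$ and $\Lambda\geq L$:
\[ \sum_{\Lambda L/2\leq\sqrt{\lambda_j}\leq\Lambda L}b_j\ll\Lambda^{2n-m-3}I(\Lambda,L). \]
\item If $\phi\in L^4(Y)$ and $\gamma'>\gamma$, then $I(L^{\gamma'},L)\ll_\varepsilon L^{n-2+\varepsilon}$.
\end{enumerate}
\end{thmalph}

With $\Lambda=L^{\gamma'}$ and $R=\Lambda L$, the sum in (1) is therefore $O(R^{2n-m-3}L^{-(n-m-1)+\varepsilon})$. Summing over dyadic $R\leq2\sqrt T$ and taking $\gamma'$ close to $\gamma$ gives Theorem~\ref{thm:A}.

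Part (1) is proved in Section~\ref{sec:exp}. For part (2) we write $I(\Lambda,L)$ as the pairing of two positive measures on the frame bundle, one coming from $Y'$ and one from $\phi$. We move them towards each other by the frame flow, and show in Sections~\ref{sec:step} and \ref{sec:ind} that each then has an essentially bounded $L^2$-density at scale $1/L$. No spectral gap is used. Theorem~\ref{thm:B} is proved in Section~\ref{sec:lower}.

\subsection{Concluding remarks}

One would like to have \eqref{eq:sharp} for all $m\leq n-2$ and all $\phi\in L^2(Y)$. We do not prove this. For $m+2\leq n\leq2m+1$ a gap remains between Theorems~\ref{thm:A} and \ref{thm:B}, and our argument does not apply to forms outside $L^4(Y)$, such as some residues of Eisenstein series. We make no claim in codimension one.

\section{The frame bundle and the cycle}

We fix notation and introduce a quantity that measures concentration at small scales. Implied constants may depend on $Y$, $Y'$, $\phi$ and on any fixed exponents.

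\subsection{Geometry of the group}

Let $\RR^{1,n}$ have the basis $e_0,\ldots,e_n$ and the form $\langle x,x\rangle=-x_0^2+x_1^2+\cdots+x_n^2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\RR^j$ for the span of $e_1,\ldots,e_j$. Put $d=n-1$ and $\rho=d/2$. Let $G\subseteq O(1,n)$ be the isometry group of the hyperboloid $\HH^n\ni e_0$, let $\HH^m$ lie in the span of $e_0,\ldots,e_m$, and let $G'$ be its stabilizer. Put $X=\Gamma\backslash G$, and let $\mu$ be the invariant probability measure on $X'=\Gamma'\backslash G'$, regarded as a measure on $X$.

Put $p=e_0-e_n$ and $\pb=e_0+e_n$. The group $A$ consists of the elements $a_R$, $R>0$, which fix $\RR^d$ and satisfy $a_Rp=R^{-1}p$, $a_R\pb=R\pb$. Let $M=O(d)$, and let $\iota\in G'$ change the sign of $e_n$, so that $\iota a_R\iota=a_R^{-1}$. With $(u\wedge v)x=\langle v,x\rangle u-\langle u,x\rangle v$, the groups $N$ and $\overline N$ consist of $n_y=\exp(p\wedge y)$ and $\nb_y=\exp(\pb\wedge y)$, $y\in\RR^d$. For $u\in\RR^d$ we have
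\begin{equation}\label{eq:comm}
\begin{gathered}
 a_R^{-1}n_ya_R=n_{Ry},\qquad a_R^{-1}\nb_ya_R=\nb_{y/R},\\
 n_yu=u+\langle y,u\rangle p,\qquad n_y\pb=\pb+2y+|y|^2p.
\end{gathered}
\end{equation}
Finally, $H\subseteq G$ is the stabilizer of $e_1$.

All measures are non-negative. For a measure $f$ on $X$ we write $fg$ for its image under $x\mapsto xg$, and $f*\omega=\int fg\td\omega(g)$ for a measure $\omega$ on $G$. Functions $F\geq0$ are regarded as measures, so that $(Fg)(x)=F(xg^{-1})$. The translate $\mu_R=\mu a_R$ is invariant under $a_R^{-1}G'a_R$. This group contains $O(m)$ and the elements
\begin{equation}\label{eq:nR}
 n^R_y=\exp(p\wedge y+R^{-2}\,\pb\wedge\tilde y),\qquad y\in\RR^d,
\end{equation}
where $\tilde y=(y_1,\ldots,y_m,-y_{m+1},\ldots,-y_d)$.

\subsection{Boxes and energies}

Let $1\leq J\leq m$, and let $S$ be a positive definite $J\times J$ matrix with eigenvalues $w_1^2\leq\cdots\leq w_J^2\leq1$. We call the $w_i$ the \emph{widths} of $S$. Put $|u|_S=|S^{1/2}u|$ and $\Omega=\{y\in\RR^J:|S^{-1/2}y|\leq1\}$, so that $|\langle y,u\rangle|\leq|u|_S$ for $y\in\Omega$. For $r>0$ define
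\[ B_r(S)=\{g\in G:\|g-1\|\leq r,\ |gu-u|\leq r|u|_S\text{ for all }u\in\RR^J\}, \]
and $B(S)=B_1(S)$. Since $\|g^{-1}\|=\|g\|$, we have $B_rB_{r'}\subseteq B_{r+r'+rr'}$ and $B_r^{-1}\subseteq B_{r+r^2}$. Choosing the images of the eigenvectors of $S$ one after the other, we find for the Haar measures on $G$ and $O(J)$ that
\begin{equation}\label{eq:vol}
 |B_r(S)|\asymp\prod_{i=1}^Jw_i^{n+1-i}\asymp(\det S)^{\frac{n+1-J}{2}}\,|B_r(S)\cap O(J)|,
\end{equation}
with constants polynomial in $r^{\pm1}$.

Let $\tilde f$ be the lift of $f$ to $G$. The \emph{pair measure} of $f$ and its \emph{energy} are
\[ \sigma_f(\calA)=\int_X\tilde f(x\calA)\td f(x)\quad(\calA\subseteq G),\qquad E(f,S)=\frac{\sigma_f(B(S))}{|B(S)|}. \]
Note that $\sigma_{fg}(\calA)=\sigma_f(g\calA g^{-1})$. If $fg\asymp f$, then left and right translation by $g$ change $\sigma_f$ by bounded factors. If $f$ is $O(m)$-invariant, then $E(f,S)$ depends only on the widths of $S$. For $J=1$ and $S=L^{-2}$ we write $B_r[L]$ and $E_L(f)$.

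\begin{lemma}\label{lem:energy}
The following hold with constants polynomial in $r^{\pm1}$.
\begin{enumerate}[(1)]
\item Put $F_r=f*1_{B_r(S)}/|B(S)|$. Then $E(f,S)\asymp\sigma_f(B_r(S))/|B(S)|\asymp\|F_r\|_2^2$.
\item If $\omega$ is a probability measure on $B_r(S)$, then $E(f*\omega,S)\asymp E(f,S)$.
\item If $S\leq S'\leq r^2S$, or if $S'$ arises from $S$ by adjoining widths in $[r^{-1},1]$, then $E(f,S')\asymp E(f,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:vol} and a packing argument, each of the boxes involved is covered by polynomially many right translates of any other. Hence the norms $\|f*1_B\|_2$ are comparable. Moreover $\|f*1_B\|_2^2=\int|B\cap gB|\td\sigma_f(g)$. This is at most $|B|\sigma_f(BB^{-1})$, and at least $|B''|\sigma_f(B')$ if $B\supseteq B''\cup B'B''$. This proves (1) and (3). For (2) use $1_{B_1}\leq\omega*1_{B_{r'}}\leq1_{B_{r''}}$ with suitable $r',r''$.
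\end{proof}

In particular $E(F,S)\ll\|F\|_2^2$ for functions $F$, and $E^{1/2}$ satisfies Minkowski's inequality up to a constant.

\begin{lemma}\label{lem:bruhat}
Let $r=O(1)$ and $g\in B_r(S)$. Suppose that $g=n_yk\nb_z$ or $g=\nb_zkn_y$ with $k\in MA$, all factors being within $O(r)$ of the identity. Then all factors lie in $B_{O(r)}(S)$, and the $\RR^J$-components of $y$ and $z$ lie in $O(r)\Omega$.
\end{lemma}

\begin{proof}
In the first case \eqref{eq:comm} gives $|\langle z,u\rangle|\asymp|\langle gu-u,p\rangle|$ and $|\langle y,u\rangle|\asymp|\langle g^{-1}u-u,\pb\rangle|$. This proves the claim for $n_y$ and $\nb_z$, hence for $k$. The second case is symmetric.
\end{proof}

\subsection{Translates of the cycle}

The next statement is a version of the wavefront lemma of Eskin--McMullen \cite{EM93}.

\begin{lemma}\label{lem:wave}
There is $r_0>0$ such that for all $R,R',L\geq1$, $r\leq r_0$ and $b\in B_r[L]$ we have $\mu_Rba_{R'}=\mu_{RR'}b'$ for some $b'\in B_{O(r)}[L]$. Moreover $E_1(\mu_R)\ll1$.
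\end{lemma}

\begin{proof}
The map $(y,b_1)\mapsto n_y^Rb_1$ from $\RR^d\times MA\overline N$ to $G$ is a local diffeomorphism at the identity, uniformly in $R^{-2}\in[0,1]$. It restricts to a local diffeomorphism from $\{y_1=0\}\times(MA\overline N\cap H)$ to $H$. The element $b$ is within $r$ of $1$ and within $O(r/L)$ of $H$. Hence $b=n^R_yb_1$ with $b_1\in B_{O(r)}[L]$. By Lemma~\ref{lem:bruhat} and \eqref{eq:comm} we can take $b'=a_{R'}^{-1}b_1a_{R'}$.

Now take $R=L=1$ and average over $b\in B_{r_0}[1]$. Lemma~\ref{lem:energy}~(2) gives $E_1(\mu_{R'})\ll\|\mu*1_{B_{r_0}[1]}\|_2^2$, which is finite because $X'$ is compact.
\end{proof}

\section{Representation theory - wave packets in principal series}

We describe the vectors that are tested against the cycle and record their localization and orthogonality properties.

\subsection{The non-compact picture}

We may assume that $\phi$ is not constant. Write its eigenvalue as $\lambda=\rho^2-\nu^2$ with $\operatorname{Re}\nu\geq0$. Let $V\subseteq C^\infty(X)$ be the space of smooth vectors of the representation generated by $\phi$, with the action $\pi(g)v(x)=v(xg)$. As recalled in \cite[Section 2]{MO}, $V$ is an irreducible principal series. We identify it with the space of smooth functions on the forward light cone that are homogeneous of degree $-\rho-\nu$, and we restrict these to the points $\nb_xp$, $x\in\RR^d$. Then $\phi$ corresponds to $\psi(x)=(1+|x|^2)^{-\rho-\nu}$, the Schwartz space embeds continuously into $V$, and
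\[ \pi(\nb_z)v(x)=v(x-z),\qquad\pi(a_R^{-1})v(x)=R^{\rho+\nu}v(Rx). \]
The Lie algebra acts by the span of
\begin{equation}\label{eq:lie}
 \partial_j,\quad x_i\partial_j-x_j\partial_i,\quad x\cdot\partial+\rho+\nu,\quad|x|^2\partial_j-2x_j(x\cdot\partial+\rho+\nu).
\end{equation}
The expressions $|v|^2$ and $\|v\|_q$ always refer to $v$ as a function on $X$.

By the Casselman--Wallach theorem \cite[Section 11.8]{Wal92}, the map $k\mapsto\pi(k)\phi$ from the space of rapidly decreasing smooth functions on $G$ to $V$ is surjective, hence open. Therefore $\|\cdot\|_q$ is a continuous seminorm on $V$ if $\phi\in L^q$. We assume $\phi\in L^4$ from now on, except in Section~\ref{sec:exp}. The Sobolev inequality on a unit ball of $G$, the Cauchy--Schwarz inequality and the bound $E_1(\mu_R)\ll1$ then give a continuous seminorm $\calS$ with
\begin{equation}\label{eq:sob}
 \int_X|v|^2\td\mu_R\leq\calS(v)^2,\qquad R\geq1.
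\end{equation}
Since $\iota\in G'$, we also have
\begin{equation}\label{eq:flip}
 \int_X|\pi(a_R^{-1})v|^2\td\mu=\int_X|\pi(\iota)v|^2\td\mu_R.
\end{equation}

\subsection{Wave packets}

Write $x=(x_1,x')$. A \emph{profile} is a Schwartz function $h$ on $\RR^d$ whose Fourier transform is supported in $1\leq|\xi_1|\leq16$. For $L\geq1$ we define $h_L\in V$ by
\[ h_L(x)=L^{\nu+\frac12}h(Lx_1,x'). \]
The letters $\calH,\calH'$ denote bounded sets of profiles. Each continuous seminorm of $h_L$ is $O(L^{O(1)})$ for $h\in\calH$. Choose a basis of the Lie algebra of $G$ that extends a basis for $H$, and divide the additional vectors by $L$. We call the result the \emph{scaled basis}. By \eqref{eq:lie}, each of its elements maps $h_L$ to $(Dh)_L$, where $D$ is a differential operator with polynomial coefficients that are bounded in $L$. Such operators preserve profiles.

\begin{lemma}\label{lem:taylor}
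Given $\calH$, $c>0$ and a continuous seminorm $\calS'$ on $V$, there is $\calH'$ with the following property. For $h\in\calH$ and $L\geq1$ there are $O(1)$ profiles $h^i\in\calH'$ such that for every $b\in B_r[L]$ with $r$ small and $r\ll L^{-c}$:
\[ \pi(b)h_L=\sum_i\alpha_i(b)h^i_L+v_b,\qquad|\alpha_i(b)|\leq1,\quad\calS'(v_b)\ll1. \]
\end{lemma}

\begin{proof}
We have $b=\exp\Xi$, where $\Xi$ has coordinates $O(r)$ in the scaled basis. Apply Taylor's formula of order $k$ to $t\mapsto\pi(\exp t\Xi)h_L$. The remainder has seminorm $O_k(r^kL^{C})$ with $C$ depending only on $\calS'$. Take $k\geq C/c$.
\end{proof}

Choose $\chi\in C_c^\infty(\RR^{d-1})$ whose integer translates sum to $1$. For $\kappa\geq1$ we then have
\begin{equation}\label{eq:split}
 h_{\kappa L}=\kappa^{-\frac{d-1}{2}}\sum_{z}\calT_z(h^z),\qquad\calT_z(h)=\pi(\nb_za_\kappa^{-1})h_L,
\end{equation}
where $z=(0,z')$ runs over $\{0\}\times\kappa^{-1}\mathbb{Z}^{d-1}$ and $h^z(x)=h(x_1,z'+x'/\kappa)\chi(x')$. For every $C$ the profiles $(1+|z|)^Ch^z$, $h\in\calH$, form a bounded set.

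\begin{lemma}\label{lem:orth}
Given $\calH$ there is $\calH'$ such that for all $h\in\calH$ and $R,L,\kappa\geq1$:
\[ E_L(|h_{\kappa L}|^2a_R)\ll\sup_{h'\in\calH'}E_L(|h'_L|^2a_{\kappa R}). \]
\end{lemma}

\begin{proof}
Let $\omega_1$ be the normalized Haar measure on the $1/L$-ball of the motion group $M\overline N$. Let $\omega$ be a symmetric smooth probability density on this ball whose derivatives of order $k$ are $O(L^k\omega_1)$. For $j\geq2$ the operator $\Theta_{j,z}=(x_j-z_j)\partial_1-x_1\partial_j$ belongs to the Lie algebra of $M\overline N$, and for $z_j\neq\tilde z_j$ we have
\begin{align*}
 \Theta_{j,z}\calT_z(h)&=L\,\calT_z\big((x_j\partial_1-L^{-2}x_1\partial_j)h\big),\\
 \calT_z(h)&=\frac{\Theta_{j,\tilde z}-\Theta_{j,z}}{\kappa L(z_j-\tilde z_j)}\,\calT_z(\partial_1^{-1}h).
\end{align*}
The operator $\partial_1^{-1}$ is continuous on profiles. Fix $x\in X$ and insert the second formula, with $|z_j-\tilde z_j|$ maximal, into
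\[ \int_{M\overline N}\calT_z(h^z)(xg)\,\overline{\calT_{\tilde z}(h^{\tilde z})(xg)}\,\omega(g)\td g. \]
Let $\Theta_{j,z}$ act on the first factor and integrate $\Theta_{j,\tilde z}$ by parts. We obtain $O(1)$ integrals of the same shape, multiplied by $O((1+|\tilde z|)/(\kappa|z-\tilde z|))$. We do this $d$ times, use $2|uv|\leq|u|^2+|v|^2$, and sum over $z,\tilde z$. For every $C$ this gives
\[ |h_{\kappa L}|^2*\omega\ll\kappa^{1-d}\sum_z(1+|z|)^{-C}\sum_i\big(|h^{z,i}_L|^2a_\kappa\nb_{-z}\big)*\omega_1, \]
with $O(1)$ profiles $h^{z,i}$ for each $z$, all in one bounded set $\calH'$. Now translate by $a_R$. Conjugation by $a_R^{-1}$ moves the supports of $\omega,\omega_1$ into $B_{O(1)}[L]$, and it moves $\nb_{-z}$ into $B_{O(1+|z|^2)}[L]$. The claim follows from Lemma~\ref{lem:energy}~(2) and Minkowski's inequality, for $C$ large.
\end{proof}

\subsection{Analytic continuation of the spherical vector}

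Let $\zeta\in\mathbb{C}^{n+1}$ have a forward timelike real part. The function $\psi_\zeta=(-\langle\zeta,\cdot\rangle)^{-\rho-\nu}$ on the cone is an element of $V$ which depends holomorphically on $\zeta$, and $\pi(g)\psi_\zeta=\psi_{g\zeta}$. Evaluation at $\Gamma e\in X$ gives a holomorphic extension of $\phi$, and the value of $\psi_\zeta$ at $\Gamma g$ is $\phi(g\zeta)$. Put $\vartheta=\sqrt{1-L^{-2}}$ and $\zeta_L=L^{-1}e_0+i\vartheta e_1$. The quantity in Theorem~\ref{thm:C} is
\begin{equation}\label{eq:I}
 I(\Lambda,L)=\int_X|\pi(a_\Lambda^{-1})\psi_{\zeta_L}|^2\td\mu.
\end{equation}

\begin{lemma}\label{lem:dec}
We have
\[ \psi_{\zeta_L}=\pi(a_L)v_0+\sum_{l=1,2,4,\ldots}l^{\frac{n-2}{2}}e^{-l^2/(4L^2)}\,\pi(a_{L/l})h^{(l)}_l, \]
where $v_0\in V$ and the profiles $h^{(l)}$ lie in bounded sets independent of $L$ and $l$.
\end{lemma}

\begin{proof}
Since $\psi_{\zeta_L}(x)=(L^{-1}(1+|x|^2)-2i\vartheta x_1)^{-\rho-\nu}$, we have $\psi_{\zeta_L}=\pi(a_L)\Psi$ with $\Psi(x)=\psi(x-i\vartheta e_1)$. The Fourier transform of $\Psi$ is $e^{\vartheta\xi_1}\hat\psi(\xi)$, and $\hat\psi$ is a multiple of $|\xi|^\nu K_\nu(|\xi|)$, where $K_\nu$ is the $K$-Bessel function \cite[Section 3.1]{MO}. We split it by a smooth partition $1=\chi_0(\xi_1)+\sum_l\chi_1(\xi_1/l^2)$, with $\chi_0$ supported in $(-\infty,16]$ and $\chi_1$ in $[1,16]$.

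The term with $\chi_0$ defines $v_0$. A cutoff near $\xi=0$ shows that $v_0=\int k(z)\pi(\nb_z)\psi\td z+k'$ with $k,k'$ bounded in the Schwartz space. So $v_0$ is bounded in $V$.

For $|\xi|\geq1$ the function $\hat\Psi$ is a symbol of order $\operatorname{Re}\nu-\frac12$ times $e^{-(|\xi|-\xi_1)}e^{-(1-\vartheta)\xi_1}$, and $1-\vartheta\geq1/(2L^2)$. Substitute $\xi=(l^2u_1,lu')$ with $1\leq u_1\leq16$. Then
\[ |\xi|-\xi_1=\frac{|u'|^2}{u_1+\sqrt{u_1^2+|u'|^2/l^2}}\gg\min(|u'|,|u'|^2), \]
and the derivatives of this expression in $u$ grow polynomially, uniformly in $l$. Hence the $l$-th term equals $l^{2\nu-1}e^{-l^2/(4L^2)}\hat h(\xi_1/l^2,\xi'/l)$ with $h=h^{(l)}$ in a bounded set of profiles. It remains to note that $\pi(a_l^{-1})h_l$ has Fourier transform $l^{2\nu-\rho-1/2}\hat h(\xi_1/l^2,\xi'/l)$.
\end{proof}

\section{Analytic continuation along the cycle - the exponential factor}\label{sec:exp}

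In this section we prove Theorem~\ref{thm:C}~(1), by a formula of Gutzmer type on $Y'$.

Let $\bar\phi(y,r)$ be the mean of $\phi(\cosh r\,y+\sinh r\,\omega)$ over the unit normal vectors $\omega$ at $y\in Y'$. In these coordinates the metric is $\cosh^2r\,g_{Y'}+\mathrm{d}r^2+\sinh^2r\,g_{S^{n-m-1}}$. Separation of variables gives $\bar\phi(y,r)=\sum_jc_jf_j(\alpha)\phi_j(y)$, where $\tan\alpha=\sinh r$ and $f_j$ is the smooth even solution of
\[ f''+\big((n-m-1)\cot\alpha+(n-2)\tan\alpha\big)f'=\Big(\lambda_j-\frac{\lambda}{\cos^2\alpha}\Big)f,\qquad f(0)=1. \]
Define $r$ by $\sinh r=L^{-1}\sinh\log\Lambda$, and $\beta\in(0,\frac\pi2)$ by $\sin\beta=\vartheta\cos\alpha$. For $\Lambda\geq L$ and $L$ large we have
\begin{equation}\label{eq:angles}
 \sin\alpha\asymp\cos\beta\asymp1,\qquad\cos\alpha\asymp\sin\beta\asymp\frac L\Lambda,\qquad\frac\pi2-\alpha-\beta\asymp\frac1{\Lambda L}.
\end{equation}
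For $(y,\eta)$ in the unit tangent bundle $T^1Y'$ put
\[ \Phi_z(y,\eta)=\Avg_\omega\ \phi\big(\cosh r\,(\cosh z\,y+\sinh z\,\eta)+\sinh r\,\omega\big). \]
This is holomorphic in $|\operatorname{Im}z|<\frac\pi2-\alpha$ with values in $L^2(T^1Y')$. Since
\[ a_\Lambda^{-1}\zeta_L=\cosh r\,(\cos\beta\,e_0+i\sin\beta\,e_1)-\sinh r\,e_n, \]
the Cauchy--Schwarz inequality gives $\|\Phi_{i\beta}\|^2\ll I(\Lambda,L)$.

For real $z$ we have $\Phi_z=\sum_jc_jf_j(\alpha)\,\phi_j\circ g_z$, where $g_z$ is the geodesic flow. By the mean value property, the inner product of $\phi_j\circ g_z$ and $\phi_{j'}\circ g_{z'}$ is $\delta_{jj'}\varphi_j(z-z')$. Here $\varphi_j$ is the spherical function of $\HH^m$ with eigenvalue $\lambda_j$, which is holomorphic for $|\operatorname{Im}z|<\pi$. Thus the closed spans of the translates of the different $\phi_j$ are orthogonal, and the projections $P_j$ onto them satisfy
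\[ (P_j\Phi_z,P_j\Phi_{z'})=|c_j|^2f_j(\alpha)^2\varphi_j(z-\overline{z'}), \]
first for real $z,z'$ and then by analytic continuation. By Bessel's inequality,
\[ \sum_j|c_j|^2f_j(\alpha)^2\varphi_j(2i\beta)\ll I(\Lambda,L), \]
and all terms are non-negative. The function $u(\beta)=\varphi_j(2i\beta)$ solves $u''+(m-1)(\cot\beta-\tan\beta)u'=4\lambda_ju$. Let $t=\sqrt{\lambda_j}\in[\Lambda L/2,\Lambda L]$. Then $t\cos\alpha\asymp t\sin\beta\asymp L^2$ is large, and Lemma~\ref{lem:ode1} with \eqref{eq:angles} yields
\[ f_j(\alpha)^2\varphi_j(2i\beta)\asymp e^{2t(\alpha+\beta)}(\Lambda L)^{-(n-m-1)}\Big(\frac L\Lambda\Big)^{n-2}L^{-(m-1)}\asymp e^{\pi t}\Lambda^{-(2n-m-3)}. \]
This proves Theorem~\ref{thm:C}~(1).

\section{Pair measures - changing time and scale}\label{sec:step}

We determine how the energy changes under the flow and under a change of widths. The only inputs are positivity and approximate invariance.

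In this section $m$ is any integer with $J\leq m\leq n-2$. Let $W$ be large and $W^{100}w_J\leq1$. We assume that $f$ is \emph{regular} for $(S,W)$. By this we mean that $f$ is $O(m)$-invariant and that
\begin{equation}\label{eq:reg}
 fn_{y+z}\asymp f\quad\text{for }y\in\RR^J,\ |y|\leq W^{10}w_J,\quad z\in\RR^d\cap(\RR^J)^\perp,\ |z|\leq W^{10}.
\end{equation}
Then $fa_U$ is regular for every $U\geq1$. We write $B=B(S)$, and $B^*$ for a box $B_{O(1)}(S)$ that may grow from line to line. For $S'\geq S$ put $\kappa=(\det S'/\det S)^{1/2}$, and for $1\leq\ell\ll W^2$ define
\[ D(f,S,\ell)=\log W\cdot\sup\big\{(\kappa/\ell)^JE(f,S'):S'\geq S,\ \kappa\leq\ell\big\}. \]
By Lemma~\ref{lem:energy}~(3), allowing $\kappa\ll\ell$ changes this by a bounded factor. In particular $D(f,S,\ell)\ll(\ell'/\ell)^JD(f,S,\ell')$ for $\ell\ll\ell'$.

\subsection{Averages along null directions}

Let $h\in B_{O(W^2)}(S)$, $q=hp$ and $t_y=hn_yh^{-1}$. The projection $q_0$ of $q$ to $(\RR^J)^\perp$ satisfies $|q-q_0|\ll W^4w_J$, because $\langle q,u\rangle=\langle p,h^{-1}u-u\rangle$. From $t_yu-u=h(n_y-1)u+h(n_y-1)(h^{-1}u-u)$ we get, for $y\in O(1)\Omega$ and $u\in\RR^J$,
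\begin{equation}\label{eq:ty}
 \|t_y-1\|\ll W^4w_J,\qquad t_yu=u+\langle y,u\rangle q_0+O(W^{-10}|u|_S).
\end{equation}

\begin{lemma}\label{lem:tube}
Suppose that $\ell=|q|\geq1$ and $|\langle q,p\rangle|\gg\ell$. Then for $r\asymp1$:
\[ \Avg_{y\in r\Omega}\ \sigma_f(t_yB^*)\ll|B|\,D(f,S,\ell). \]
\end{lemma}

\begin{proof}
At a bounded cost we may replace $y$ by $\alpha y$ and average also over $\alpha\in[1,2]$. Fix $y$ and put $S'=S+\ell^2yy^\top$, so that $\kappa^2=1+\ell^2|S^{-1/2}y|^2$. By regularity we may further replace $t_{\alpha y}$ by the random element
\[ g=k\,n_{z+\beta\ell y}\,t_{\alpha y}. \]
Here $k\in B(S')\cap O(J)$, $\beta\in[0,1]$, and $z$ in the unit ball of $\RR^d\cap(\RR^J)^\perp$ are independent and uniformly distributed. By \eqref{eq:comm} and \eqref{eq:ty},
\[ gu=ku+\langle y,u\rangle\xi+O(|u|_S),\qquad\xi=\alpha n_zq_0+\beta\ell p\in(\RR^J)^\perp. \]
Hence $gB^*\subseteq B_{O(1)}(S')$. The $\pb$-coordinate of $q_0$ is $\asymp\ell$. By \eqref{eq:comm} the map $(\alpha,z,\beta)\mapsto\xi$ is therefore triangular with diagonal entries $\asymp\ell$, and $\xi$ has density $O(\ell^{-(n+1-J)})$.

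Suppose that $gB^*$ contains a given element of $G$. Then $gu$ is determined up to $O(|u|_S)$. So $k$ lies in a given translate of $B^*\cap O(J)$, and $\xi$ lies in a given ball of radius $O(|S^{-1/2}y|^{-1})$. By \eqref{eq:vol} the probability of this event is
\[ \ll\frac{|B(S)\cap O(J)|}{|B(S')\cap O(J)|}\,\kappa^{-(n+1-J)}\asymp\frac{|B(S)|}{|B(S')|}. \]
Thus the mean of $\sigma_f(gB^*)$ is $O(|B|E(f,S'))$. Finally, the proportion of $y$ with $\kappa\leq\kappa_0$ is $O((\kappa_0/\ell)^J)$. Sum over dyadic $\kappa_0\ll\ell$.
\end{proof}

\subsection{One step of the flow}

Call $g\in G$ \emph{$U$-narrow} if $|\langle gp,p\rangle|\leq U^{-2}$, and \emph{$U$-broad} otherwise. Dividing $B$ accordingly, we write $E=E^\nar_U+E^\br_U$.

\begin{proposition}\label{prop:step}
Let $U\leq W$ be large and $1\leq U_-\leq U^{1/4}$. Then
\begin{enumerate}[(1)]
\item $E^\nar_U(fa_U,S)\ll U^{J-d}D(f,S,U)$,
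\item $E^\br_{U_-}(fa_U,S)\ll U_-^{2J}D(f,S,U^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a=a_U$, and recall that $\sigma_{fa}(\calA)=\sigma_f(a\calA a^{-1})$.

(1) Let $\calA$ be the set of $U$-narrow $g\in B$. The null vector $gp$ makes an angle $O(1/U)$ with $p$. So $g=\nb_zkn_y$ with bounded factors, $k\in MA$ and $|z|\ll1/U$. Then $aga^{-1}=\nb_{Uz}kn_{y/U}$. By Lemma~\ref{lem:bruhat}, $y$ and $z$ lie in $O(1)\tilde\Omega$, where $\tilde\Omega\subseteq\RR^d$ is the product of $\Omega$ with a unit ball. As these coordinates are unique, there are $\gg U^d$ elements $y'\in\tilde\Omega$ for which the sets $a\calA a^{-1}n_{y'}$ are disjoint. By \eqref{eq:reg} these sets have comparable measures. All of them lie in the union of the sets $\nb_{Uy}B^*$, $y\in O(1)\Omega$. Hence
\[ \sigma_{fa}(\calA)\ll U^{-d}\,U^J\Avg_{y\in O(1)\Omega}\sigma_f(\nb_{Uy}B^*). \]
Apply Lemma~\ref{lem:tube} with $h=a\iota$, for which $t_y=\nb_{Uy}$ and $q=U\pb$.

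(2) Let $\calA$ be the set of $U_-$-broad $g\in B$, fix a small $r>0$, and let $F_r$ be as in Lemma~\ref{lem:energy}. We use the identity
\begin{equation}\label{eq:corr}
 C_r(h):=\int_XF_r(x)F_r(xh)\td x=|B|^{-2}\int_{B_r}\sigma_f(bhB_r^{-1})\td b.
\end{equation}
Write $b\in B_r$ as $n_yb_1$ with $b_1\in MA\overline N$. By Lemma~\ref{lem:bruhat}, the factor $n_y$ is covered by \eqref{eq:reg}, and $\tilde b=a^{-1}b_1a$ lies in $B^*$. Further, $\tilde bp$ is within $O(1/U)$ of a multiple $\asymp1$ of $p$. So for $b,b'\in B_r$ the set $\tilde b^{-1}\calA\tilde b'$ lies in the set $\calA'$ of $O(U_-)$-broad elements of $B^*$, and
\[ \int_{\calA'}C_r(aga^{-1})\td g=|B|^{-2}\iint_{B_r\times B_r}\sigma_f(ba\calA'a^{-1}b'^{-1})\td b\td b'\gg\sigma_{fa}(\calA). \]
It thus suffices to bound $C_r(h)$ for $h=aga^{-1}$, $g\in\calA'$. Here $h^{\pm1}\in B_{O(U^2)}(S)$ and
\begin{equation}\label{eq:long}
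 h^{\pm1}p=\ell\,\pb+O(U),\qquad\ell=\tfrac12U^2|\langle gp,p\rangle|,\qquad U^2/U_-^2\ll\ell\ll U^2.
\end{equation}
Let $y,y'\in\frac r{10}\Omega$. Then $n_y$ and, by \eqref{eq:ty}, $t_{y'}^{-1}n_yt_{y'}$ lie in $B_r$. Since $F_r(x)\leq F_{3r}(xb)$ for $b\in B_r$, we get
\[ F_r(xn_yt_{y'})\leq F_{3r}(xt_{y'}),\qquad F_r(xn_yt_{y'}h)=F_r(xn_yhn_{y'})\leq F_{3r}(xn_yh). \]
Substitute $x\mapsto xn_yt_{y'}$ in $C_r(h)$, average over $y$ and $y'$, and apply the Cauchy--Schwarz inequality:
\[ C_r(h)\leq\Big\|\Avg_{y'}F_{3r}(\,\cdot\,hn_{y'}h^{-1})\Big\|_2\ \Big\|\Avg_yF_{3r}(\,\cdot\,h^{-1}n_yh)\Big\|_2. \]
By \eqref{eq:corr} the square of the first norm is
\[ \ll\Avg_{y\in r\Omega}C_{3r}(t_y)\ll|B|^{-1}\sup_{b\in B_{3r}}\Avg_{y\in r\Omega}\sigma_f\big((bh)n_y(bh)^{-1}B^*\big). \]
As $r$ is small, \eqref{eq:long} shows that Lemma~\ref{lem:tube} applies to $bh$. It gives $O(D(f,S,\ell))$, which is $O(U_-^{2J}D(f,S,U^2))$. The second norm is treated in the same way, with $h^{-1}$ in place of $h$.
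\end{proof}

\subsection{Changing the widths}

By $O(m)$-invariance we may take $S$ diagonal. Let $S_\theta$ have the widths $w_1,\ldots,w_{J-1},\theta w_J$. For $J<m$ let $S^+$ have the $J+1$ widths $w_1,\ldots,w_{J-1},Ww_J,W^{-1}$, so that $\det S^+=\det S$.

\begin{proposition}\label{prop:coarse}
Let $1\leq\theta\leq W$ and $1\leq U\leq W^{1/4}$. Then
\begin{enumerate}[(1)]
\item $E(f,S)\ll\theta^{n-m}E(f,S_\theta)$,
\item $E^\br_U(f,S)\ll\theta^{n-2m-1+J}E(f,S_\theta)+U^{O(1)}E(f,S^+)$, where the last term is absent if $J=m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\VV$ be the span of $e_{J+1},\ldots,e_m,p$, of dimension $j_0=m+1-J$. For $\omega=(\xi,\xi')\in\VV^2$ put $\Pi_g\omega=g\xi'-\xi$. Let $\calA\subseteq B$ be a set on which $\Pi_g$ has exactly $j$ singular values $\geq1/W$. Since $\Pi_g$ is isometric on the first summand, $j_0\leq j\leq2j_0$. Put $r=W^2w_J$, and let $\calA'$ consist of the elements of $B_{O(1)}(S_\theta)$ within distance $O(r)$ of $\calA$. We claim that
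\begin{equation}\label{eq:transport}
 \sigma_f(\calA)\ll\theta^{-j}\sigma_f(\calA').
\end{equation}
For $|\omega|\leq2r$ put $g^\omega=\exp(-\xi\wedge e_J)\,g\exp(\xi'\wedge e_J)$. The two exponentials have the form $kn_z$ with $k\in O(m)$ and $|z|\ll r$. So $g\mapsto g^\omega$ changes $\sigma_f$ by bounded factors. By Fubini's theorem it suffices to show, for each $g$, that
\begin{equation}\label{eq:slide}
 \vol\{|\omega|\leq r:g^\omega\in\calA\}\ll\theta^{-j}\vol\{|\omega|\leq2r:g^\omega\in\calA'\}.
\end{equation}
Suppose that $g_0=g^{\omega_0}\in\calA$ for some $|\omega_0|\leq r$. The exponentials fix $e_1,\ldots,e_{J-1}$, so $|g^\omega e_i-e_i|\ll w_i$ for $i<J$. Also $\exp(\xi\wedge e_J)e_J=e_J+\xi+O(r^2)$ and $r^2\leq w_J$, whence
\[ |g^\omega e_J-e_J|+w_J\asymp|\Pi_{g_0}(\omega-\omega_0)|+w_J. \]
Let $\beta_i$ be the singular values of $\Pi_{g_0}$. The first volume in \eqref{eq:slide} is then $\ll\prod_i\min(r,w_J/\beta_i)$, and the second is $\gg\prod_i\min(r,\theta w_J/\beta_i)$. Each $\beta_i\geq1/W$ contributes a factor $\theta$ to the ratio. This proves \eqref{eq:transport}.

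Now $|B(S_\theta)|\asymp\theta^{n+1-J}|B|$. Using $j\geq j_0$ we obtain (1), and $j=2j_0$ gives the first term in (2).

It remains to treat a set $\calA$ of $U$-broad elements with $j<2j_0$. We apply \eqref{eq:transport} with $\theta=W$. For $g\in\calA'$ we have $|\langle gp,p\rangle|\gg U^{-2}$, and at most $j$ singular values of $\Pi_g$ exceed $2/W$. So there is a unit vector $\omega_0=(\xi_0,\xi_0')$ with $|\Pi_g\omega_0|\leq2/W$, and then $|\xi_0|\asymp|\xi_0'|\asymp1$. Write $\xi\in\VV$ as $u(\xi)+tp$ with $u(\xi)\in\RR^m$. Since $\langle\VV,p\rangle=0$, we have $\langle\xi_0,gp\rangle=O(1/W)$ and $\langle g\xi_0',p\rangle=O(1/W)$. Broadness now forces
\[ |u(\xi_0)|,\ |u(\xi_0')|\gg U^{-2}. \]
In particular $J<m$. For a small constant $c$, the vectors $\omega$ with $|\omega-\omega_0|\leq cU^{-2}$ and $|\Pi_g\omega|\leq3/W$ have volume $\gg U^{-O(1)}W^{-j}$. They satisfy $|u(\xi)|-|u(\xi')|=O(U^2/W)$, because $|u(\xi)|^2=\langle\xi,\xi\rangle$. We pass to polar coordinates $\xi=|u(\xi)|\zeta$, $\xi'=|u(\xi')|\zeta'$ and integrate out the radii. It follows that a proportion $\gg U^{-O(1)}W^{1-j}$ of the pairs $\zeta,\zeta'$ on the cylinder $\{|u|=1,\ |t|\leq CU^2\}\subseteq\VV$ satisfy $|g\zeta'-\zeta|\ll U^{O(1)}/W$.

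The uniform measure on this cylinder is the law of $he_{J+1}$ for $h=kn_{te_{J+1}}$, where $|t|\leq CU^2$ and $k\in O(m)$ fixes $\RR^J$ pointwise. Such $h$ fix $\RR^J$ pointwise and satisfy $fh\asymp f$. We have shown that for every $g\in\calA'$ the element $h^{-1}gh'$ lies in $B_{O(U^{O(1)})}(S^+)$ with probability $\gg U^{-O(1)}W^{1-j}$. Fubini's theorem, \eqref{eq:transport} and Lemma~\ref{lem:energy}~(1) give
\[ \sigma_f(\calA)\ll U^{O(1)}W^{-1}\sigma_f(B(S^+)). \]
Since $|B(S^+)|\asymp W|B|$ by \eqref{eq:vol}, this is the second term in (2).
\end{proof}

\section{Induction on scales - polynomial bounds}\label{sec:ind}

In this section we prove Theorem~\ref{thm:C}~(2). It rests on the following two energy estimates, which have a common proof.

\begin{proposition}\label{prop:main}
Let $1\leq L^s\leq R^2$.
\begin{enumerate}[(1)]
\item If $s>s_m$, then $E_L(\mu_R)\ll_\varepsilon R^\varepsilon$.
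\item If $s>s_1$, then $E_L(|h_L|^2a_{R/L})\ll_\varepsilon R^\varepsilon$, uniformly for $h$ in a bounded set $\calH$.
\end{enumerate}
\end{proposition}

\subsection{States and regularization}

In case (2) we put $m=1$ for the duration of the proof. Let $J_0=\min(m,n-m)$. A \emph{state} is a pair $(R,S)$, where $R\geq1$ and $S$ has at most $J_0$ widths. Its \emph{excess} is
\[ \theta(R,S)=\max\{1,\ (\det S)^{-1/2}R^{-2/s}\}, \]
and the state is \emph{admissible} if its excess is $1$. For admissible states we put, in the two cases,
\[ \calE(R,S)=E(\mu_R,S),\qquad\calE(R,L^{-2})=\sup_{h\in\calH}E_L(|h_L|^2a_{R/L}). \]
Estimates for $\calE$ in case (2) are always meant for every $\calH$, with constants depending on $\calH$. By Lemmas~\ref{lem:energy} and \ref{lem:wave} and the bound $\|h_L\|_4\ll L^{O(1)}$,
\begin{equation}\label{eq:base}
 \calE(R,S)\ll w_1^{-O(1)}.
\end{equation}

\begin{lemma}\label{lem:reg}
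Let $\tau>0$, let $\eta>0$ be small in terms of $\tau$ and $s$, and put $W=T^\eta$ with $T$ large. Let $(R,S)$ be admissible with $T^\tau\leq R\leq T$. Then there are measures $f_{R'}=fa_{R'W/R}$, $R/W\leq R'\leq R$, with the following properties:
\begin{enumerate}[(a)]
\item $f$ is $O(m)$-invariant and satisfies \eqref{eq:reg} with $W^{20}$ in place of $W^{10}$,
\item $\calE(R,S)\ll E(f_R,S)$,
\item $E(f_{R'},S')\ll1+\calE(R',S')$ for each admissible $(R',S')$ whose widths are at least $w_1$. In case (2) the right side refers to a larger set $\calH'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W_0=W^{20}$ and $R_0=R/W$.

In case (1) let $f=\mu_{R_0}*\omega$, where $\omega$ is the law of $n_z$ and $z$ has density proportional to $e^{-|z|/W_0}$. Then (a) holds. For $|z|\leq W_0^2$ we have $\|n_z-n_z^{R_0}\|\ll W^{O(1)}R^{-2}$ by \eqref{eq:nR}. Hence $\mu_{R_0}n_za_{R'/R_0}=\mu_{R'}b$ with $\|b-1\|\ll W^{O(1)}R^{-2}$. Since $w_1\geq R^{-2/s}$ and $s>1$, this is at most $w_1$ for small $\eta$. So (b) and (c) follow from Lemma~\ref{lem:energy}~(2). The range $|z|>W_0^2$ contributes $O(1)$ to (c), because its weight is exponentially small and the energies of the translates are polynomial in $T$ and $|z|$.

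In case (2) we have $w_1=1/L$ and $s>2$, so $\Lambda_0=R_0/L\geq W_0^3$ for small $\eta$. Choose $h$ attaining half the supremum in $\calE(R,S)$. Let the $h^i_L$ be the derivatives of $h_L$ of order at most $d$ along $L^{-1}p\wedge e_1,\ p\wedge e_2,\ldots,p\wedge e_d$, together with their reflections in $x_1$. Let $\omega$ be the law of $n_{z/\Lambda_0}$, where $z$ has density proportional to $\exp(-(L|z_1|+|z'|)/W_0)$, and put
\[ f=\Big(\sum_i|h_L^i|^2*\omega\Big)a_{\Lambda_0}. \]
Then (a) holds. The Sobolev inequality on $N$ gives $|h_L|^2\ll\sum_i|h^i_L|^2*\omega$, hence (b). For $L|z_1|+|z'|\leq W_0^2$ we have $n_{z/\Lambda_0}\in B_{O(1/W_0)}[L]$. By Lemma~\ref{lem:taylor}, $|h^i_L|^2n_{z/\Lambda_0}$ is then bounded by $O(1)$ terms $|h'_L|^2$ and a function of bounded $L^2$-norm. Now (c) follows from Lemma~\ref{lem:orth}, the remaining $z$ being negligible as before.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

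Write $R=T^\tau$ and $w_i=T^{-x_i}$, adjoining widths equal to $1$ if necessary. The admissible states with $R\leq T$ then correspond to the points of the compact set
\[ \Sigma=\Big\{(\tau,x):0\leq\tau\leq1,\ x_1\geq\cdots\geq x_{J_0}\geq0,\ s\sum_ix_i\leq2\tau\Big\}. \]
For $P\in\Sigma$ let $e(P)$ be the infimum of all $e\geq0$ such that $\calE\ll T^e$ holds uniformly for $T\geq1$ on some neighborhood of $P$ in $\Sigma$. This function is upper semicontinuous, and $e(P)\ll x_1$ by \eqref{eq:base}. Let $e_0$ be its maximum. By compactness it suffices to show that $e_0=0$.

Suppose that $e_0>0$. Among the points where the maximum is attained choose $P=(\tau,x)$ with the smallest \emph{height} $\tau+\sum x_i^2$. Let $J\geq1$ be the number of non-zero $x_i$, and note that $\tau>0$. By compactness, for each $\eta>0$ there is $g(\eta)\in(0,e_0)$ such that $\calE\ll T^{e_0-g(\eta)}$ on the points whose height is smaller than that of $P$ by at least $\eta$.

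Choose $\eta_1,\ldots,\eta_5>0$, each sufficiently small in terms of $P$, $s$ and its predecessors, and put
\[ W=T^{\eta_1},\qquad U_+=T^{\eta_2},\qquad U=T^{\eta_3},\qquad U_-=T^{\eta_4}. \]
On all of $\Sigma$ we have $\calE\ll T^{e_0+\eta_5}$. Consider an admissible state $(R,S)$ within $\eta_5$ of $P$, with $T$ large. By Lemma~\ref{lem:energy}~(3) we may drop its widths beyond the $J$-th, at the cost of $T^{O(\eta_5)}$. We have $W^{200}w_J\leq1$. Let $f_{R'}$ be as in Lemma~\ref{lem:reg}. These measures are regular for $(S',W)$ whenever $S\leq S'\leq W^2S$.

\emph{Narrow parts.} Let $(R',S')$ be a state with $R/U\leq R'\leq R$ and $S\leq S'\leq U^4S$. Its excess is $\theta\leq U^2$. Let $U'\in\{U_-,U_+\}$. Proposition~\ref{prop:step}~(1) leads to states $(R'/U',S'')$ of excess at most $\max(1,\theta U'^{2/s}/\kappa)$, where $\kappa\leq U'$. Proposition~\ref{prop:coarse}~(1) makes these admissible. Since $J\leq n-m$ and $J\leq d-1$, we obtain
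\begin{equation}\label{eq:narrow}
\begin{split}
 E^\nar_{U'}(f_{R'},S')&\ll T^{e_0+2\eta_5}\sup_{1\leq\kappa\leq U'}U'^{-d}\kappa^J\max\big(1,\theta U'^{2/s}/\kappa\big)^{n-m}\\
 &\ll\theta^{n-m}\,U'^{-c_0}\,T^{e_0+2\eta_5},
\end{split}
\end{equation}
where $c_0=\min\{1,\ d-2(n-m)/s\}$. This is positive because $s>s_m$.

\emph{The broad part.} By \eqref{eq:narrow} and Proposition~\ref{prop:step}~(2),
\begin{equation}\label{eq:broad}
 E(f_R,S)\ll U_-^{-c_0}T^{e_0+2\eta_5}+U_-^{2J}\log T\,\sup_{S'}\,(\kappa/U^2)^JE(f_{R/U},S'),
\end{equation}
where $S'\geq S$ and $\kappa\leq U^2$. The state $(R/U,S')$ has excess $\theta\leq\max(1,U^{2/s}/\kappa)$. As $s\geq1$, this gives
\begin{equation}\label{eq:balance}
 (\kappa/U^2)^J\theta^{sJ}\leq1.
\end{equation}
We claim that
\begin{equation}\label{eq:three}
 E(f_{R/U},S')\ll\theta^{sJ}E(f_{R/U},S'_\theta)+E^\nar_{U_+}(f_{R/U},S')+U_+^{O(1)}E(f_{R/U},S'^+),
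\end{equation}
with the last term present only for $J<J_0$. For $J=n-m$ this follows from Proposition~\ref{prop:coarse}~(1). Otherwise it follows from Proposition~\ref{prop:coarse}~(2), since $s\geq\max(1,n-2m)$ implies $n-2m-1+J\leq sJ$.

The state $(R/U,S'_\theta)$ is admissible, and its widths are at least those of $S$. Its height is thus below that of $P$ by at least $\eta_3/2$. Passing from $S'$ to $S'^+$ replaces the exponents $(x_J',0)$ by $(x_J'-\eta_1,\eta_1)$. This lowers the height by $2\eta_1(x'_J-\eta_1)\geq\eta_1x_J$ and does not change the excess. Multiplying the last width of $S'^+$ by $\theta$ makes the state admissible, does not raise its height, and costs $U^{O(1)}$ by Lemma~\ref{lem:energy}~(3).

We combine \eqref{eq:narrow}--\eqref{eq:three} with Lemma~\ref{lem:reg}~(b) and (c). On the $\eta_5$-neighborhood of $P$ this gives
\[ \calE\ll T^{e_0+O(\eta_5)}\Big[U_-^{-c_0}+U_-^{2J}\big(T^{-g(\eta_3/2)}+U^{O(1)}U_+^{-c_0}+U_+^{O(1)}T^{-g(\eta_1x_J/2)}\big)\Big]. \]
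The exponents $O(1)$ depend only on $n$. By the order in which the $\eta_i$ were chosen, the right side is $O(T^{e_0-c})$ for some $c>0$. Hence $e(P)<e_0$, a contradiction.\qed

\subsection{Pairing the two measures}

\begin{proposition}\label{prop:pair}
Let $\gamma'>\gamma$ and $\Lambda\geq L^{\gamma'}$. Then, uniformly for $h\in\calH$:
\[ \int_X|\pi(a_\Lambda^{-1})h_L|^2\td\mu\ll_\varepsilon\Lambda^\varepsilon. \]
\end{proposition}

\begin{proof}
Choose $s>s_m$ and $s'>s_1$ with $\frac12(s+s')-1\leq\gamma'$. Write $\Lambda=RR'$ with $R=L^{s/2}$, so that $(R'L)^2\geq L^{s'}$. By \eqref{eq:flip} we have to bound $\int|v|^2\td\mu_\Lambda$ for $v=\pi(\iota)h_L$.

Let $r$ be a small multiple of $L^{-c}$, where $c>0$, and let $b=b_1b_2^{-1}$ with $b_1,b_2\in B_r[L]$. Lemma~\ref{lem:wave} gives $\mu_Rba_{R'}=\mu_\Lambda b'$ with $b'\in B_{O(r)}[L]$. We apply Lemma~\ref{lem:taylor} to $\iota b'^{-1}\iota$ and estimate the remainder by \eqref{eq:sob}:
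\[ \int|v|^2\td\mu_\Lambda=\int|\pi(b'^{-1})v|^2\td(\mu_Rba_{R'})\ll1+\sum_i\int F_i(xb_1b_2^{-1})\td\mu_R(x). \]
The functions $F_i=|h^i_L|^2a_{R'}\iota$ do not depend on $b$. Average over $b_1,b_2$ and use the Cauchy--Schwarz inequality. Since $\iota\in B_2[L]$, Lemma~\ref{lem:energy} bounds the result by
\[ O\Big(1+r^{-O(1)}\sum_iE_L(\mu_R)^{1/2}\,E_L(|h^i_L|^2a_{R'})^{1/2}\Big). \]
Apply Proposition~\ref{prop:main} and take $c$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}~(2)}

Let $\Lambda=L^{\gamma'}$, insert Lemma~\ref{lem:dec} into \eqref{eq:I}, and use the triangle inequality in $L^2(\mu)$. As $\Lambda\geq L$, the term with $v_0$ is $O(1)$ by \eqref{eq:sob} and \eqref{eq:flip}. The $l$-th term involves $\pi(a^{-1}_{\Lambda l/L})h_l^{(l)}$. For $l>L^{1+\varepsilon}$ its norm is $O(l^{O(1)})$ for the same reason, and the Gaussian factor makes these terms negligible. Fix $\gamma''\in(\gamma,\gamma')$. Since $\gamma\geq1$, we have $\Lambda l/L\geq l^{\gamma''}$ for $l\leq L^{1+\varepsilon}$, if $\varepsilon$ is small. So Proposition~\ref{prop:pair} applies to the remaining terms, and
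\[ I(\Lambda,L)^{1/2}\ll1+L^\varepsilon\sum_ll^{\frac{n-2}2}e^{-l^2/(4L^2)}\ll L^{\frac{n-2}2+\varepsilon}. \]
This completes the proof of Theorem~\ref{thm:C}, and hence of Theorem~\ref{thm:A}.

\section{Orthogonal hypersurfaces - lower bounds}\label{sec:lower}

We prove Theorem~\ref{thm:B} by showing that the continuation of $\phi$ in the direction normal to $Z$ is as singular as possible.

\subsection{The singularity along the hypersurface}

For $z\in Z$ with unit normals $\pm\eta$, let $\Phi_r(z)$ be the mean of the two values $\phi(\cosh r\,z\pm\sinh r\,\eta)$. It is holomorphic in $|\operatorname{Im}r|<\frac\pi2$. Write $\cos\beta=1/L$ with $0<\beta<\frac\pi2$.

\begin{lemma}\label{lem:sing}
As $L\to\infty$, the functions $L^{2-n}\Phi_{i\beta}$ converge uniformly on $Z$ to a non-zero constant.
\end{lemma}

\begin{proof}
Since $Y$ is compact, $\|\cdot\|_\infty$ is continuous on $V$. Formula \eqref{eq:split} with $L=1$ and $\kappa=l$ gives $\|h_l\|_\infty\ll l^{(n-2)/2}$. By Lemma~\ref{lem:dec}, both $\psi_{\zeta_L}$ and its derivative along $A$ are $O(L^{n-2})$ on $X$. Now $\Phi_{i\beta}(z)$ is a mean of values $\psi_{\zeta_L}(\Gamma g)$ with $ge_0=z$ and $ge_1=\pm\eta$, and $ge_n$ can be any unit tangent vector of $Z$. So the functions $L^{2-n}\Phi_{i\beta}$ are uniformly bounded and uniformly Lipschitz. It therefore suffices to find the limits of their spectral coefficients on $Z$.

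Let $\chi$ be an eigenfunction on $Z$ with eigenvalue $\lambda'$. Separation of variables gives $\int_Z\Phi_{i\beta}\chi=u(\beta)\int_Z\phi\chi$, where
\[ u''-(n-1)\tan\beta\,u'=\Big(\lambda-\frac{\lambda'}{\cos^2\beta}\Big)u,\qquad u(0)=1,\quad u'(0)=0. \]
The point $\frac\pi2$ is a regular singularity, with exponents $-\alpha$ given by $\alpha(n-2-\alpha)=\lambda'$. For $\lambda'>0$ we have $\operatorname{Re}\alpha<n-2$, so $u=o(L^{n-2})$. For $\lambda'=0$ we have $u=O(L^{n-2})$ and $(\cos^{n-1}\beta\,u')'=\lambda\cos^{n-1}\beta\,u$ with $\lambda>0$. Thus $\cos^{n-1}\beta\,u'$ increases to a finite positive limit, and $u\sim cL^{n-2}$ with $c>0$. Since $\int_Z\phi\neq0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $Z'$ be a component of $Z\cap Y'$ along which the intersection is orthogonal. It is a compact totally geodesic hypersurface of $Y'$ (a point if $m=1$), and its normal geodesics in $Y'$ are normal geodesics of $Z$. Put $p_j=\int_{Z'}\phi_j$ and $t_j=\sqrt{\lambda_j}$. Smoothing the measure of $Z'$ with the heat kernel of $Y'$ at time $R^{-2}$ gives a function of squared $L^2$-norm $O(R)$. Hence $\sum_{t_j\leq R}|p_j|^2\ll R$. For real $r$, separation of variables on $Y'$ gives
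\begin{equation}\label{eq:series}
 \int_{Z'}\Phi_r=\sum_jc_jp_ju_{t_j}(-ir),
\end{equation}
with $u_t$ as in Lemma~\ref{lem:ode2} for $l=m-1$.

Suppose that $\sum_{t_j\leq R}b_j=o(R^{2n-m-4})$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:ode2},
\[ \sum_{R<t_j\leq2R}|c_jp_j|\,u_{t_j}(\beta)\leq\varepsilon_RL^{n-2}\Big(\frac RL\Big)^{n-m-1}\Big(1+\frac RL\Big)^{\frac{m-1}2}e^{-R/L}, \]
where $\varepsilon_R\to0$ as $R\to\infty$. So \eqref{eq:series} converges locally uniformly for $|r|<\frac\pi2$ and remains valid at $r=i\beta$. Each single term is $O(L^{m-1})$. Summing over dyadic $R$ we find $\int_{Z'}\Phi_{i\beta}=o(L^{n-2})$, contrary to Lemma~\ref{lem:sing}.

For the existence statement, let $\Gamma$ be a torsion-free principal congruence subgroup of the group of units of $-\sqrt2x_0^2+x_1^2+\cdots+x_n^2$ over $\mathbb{Z}[\sqrt2]$ that preserve the hyperboloid. It is cocompact \cite{BHC62}, and it is normalized by the sign changes of $x_1,\ldots,x_n$. The images of $\{x_{m+1}=\cdots=x_n=0\}$ and $\{x_1=0\}$ in $Y$ are thus components of fixed point sets of isometries. They are compact and totally geodesic, and they meet orthogonally. We take them as $Y'$ and $Z$. Finally, the measure of $Z$ is not a multiple of the volume measure of $Y$, so $\int_Z\phi\neq0$ for some non-constant eigenfunction $\phi$.\qed

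\appendix

\section{Estimates for special functions}

\begin{lemma}\label{lem:ode1}
Fix an integer $l\geq0$ and $l',\lambda\in\RR$. Let $f$ be the smooth even solution of
\[ f''+(l\cot\alpha+l'\tan\alpha)f'=(t^2-\lambda\cos^{-2}\alpha)f,\qquad f(0)=1. \]
There is $C>0$ such that for large $t$ and $C/t\leq\alpha\leq\frac\pi2-C/t$:
\[ f(\alpha)\asymp e^{t\alpha}(t\sin\alpha)^{-l/2}(\cos\alpha)^{l'/2}. \]
\end{lemma}

\begin{proof}
The function $g=(\sin\alpha)^{l/2}(\cos\alpha)^{-l'/2}f$ satisfies $g''=(t^2+q)g$ with $|q|\ll(\sin\alpha\cos\alpha)^{-2}$. Choose $C$ so that $|q|\leq t^2/2$ on the given interval. As $t\to\infty$, the function $f(x/t)$ converges locally in $C^1$ to the even solution of $F''+lF'/x=F$, $F(0)=1$, which is positive and increasing for $x>0$. So at $\alpha=C/t$ we have $g\asymp t^{-l/2}$ and $w:=g'/g\asymp t$. By convexity $g$ and $w$ stay positive. From $(w-t)'=q-(w+t)(w-t)$ we get $|w-t|'\leq|q|-t|w-t|$. As $\int|q|\ll t$, this gives $\int|w-t|\ll1$, and the claim follows.
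\end{proof}

\begin{lemma}\label{lem:ode2}
Fix $l\geq0$, and let $u_t$ solve $u''-l\tan\beta\,u'=t^2u$, $u(0)=1$, $u'(0)=0$. Then $|u_t(z)|\leq u_t(|z|)$ for complex $|z|<\frac\pi2$. For $t\gg1$, $0<\beta<\frac\pi2$ and $L=1/\cos\beta$:
\[ u_t(\beta)\ll e^{\pi t/2}e^{-t/L}L^{l/2}(1+L/t)^{l/2}. \]
\end{lemma}

\begin{proof}
The Taylor coefficients of $\tan$, and hence those of $u_t$, are non-negative. This proves the first claim. Put $\theta=\frac l2\tan\beta$. Then $w=u_t'/u_t$ satisfies $w'=t^2+2\theta w-w^2$ and $w(0)=0$. Since $\theta$ is non-decreasing,
\[ w\leq\theta+\sqrt{t^2+\theta^2}\leq t+\theta+\min(\theta,\theta^2/t). \]
The three terms integrate to at most $t\beta$, $\frac l2\log L$ and $\frac l2\log(1+L/t)+O(1)$. Finally $\beta\leq\frac\pi2-1/L$.
\end{proof}

\end{document}
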